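# Pushdown bisimilarity is nonelementary: a short proof by underflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Benedikt, Göller, Kiefer and Murawski that bisimilarity of pushdown automata is nonelementary, even in the normed case. With a different choice of two parameters, the same reduction gives Ackermann-hardness. The proof starts from Turing machines and uses neither nested counters nor the hardness of reset Petri nets. Its main idea is that an integer register holding $-1$ can be decremented forever without reaching $0$. A bounded counter $c$ can therefore be tested for zero by checking that $c-1$ behaves like a huge number.

## 1. Introduction

We use the conventions of [1]. A *pushdown automaton* (PDA) has finitely many control states, stack symbols and actions. Its rules have the forms

$$p\xrightarrow{a}q,\qquad p\xrightarrow{a}q\sigma,\qquad p\sigma\xrightarrow{a}q,$$

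where $p,q$ are control states, $\sigma$ is a stack symbol and $a$ is an action. There are no silent moves. A *configuration* $pw$ consists of a control state and a stack word, with the top of the stack on the left. A rule $pu\xrightarrow{a}qv$ induces a transition $puw\xrightarrow{a}qvw$ for every stack word $w$.

A *bisimulation* is a symmetric relation $R$ on configurations such that, whenever $\alpha\,R\,\beta$ and $\alpha\xrightarrow{a}\alpha'$, there is a transition $\beta\xrightarrow{a}\beta'$ with $\alpha'\,R\,\beta'$. *Bisimilarity*, written $\sim$, is the largest bisimulation. A configuration is *normed* if every configuration reachable from it can reach a deadlock with empty stack.

**Theorem.** *Deciding whether two given normed configurations of a given PDA are bisimilar is*

* *(a) $\ell$-EXPSPACE-hard under polynomial-time many-one reductions for every $\ell\ge1$, and hence nonelementary;*
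* *(b) ACKERMANN-hard under primitive recursive many-one reductions.*

### Previous results

Sénizergues [10] proved that PDA bisimilarity is decidable, and Jančar and Schmitz [5] placed it in ACKERMANN. There are two known routes to a nonelementary lower bound.

1. Benedikt, Göller, Kiefer and Murawski [1] proved part (a). They build nested Stockmeyer counters on the stack by mutually recursive bisimulation games and compare the counters with transducers. A further modification makes the construction normed.

2. Jančar [4] proved Ackermann-hardness when deterministic popping silent moves are allowed. Zhang, Yin, Long and Xu [12] proved it without silent moves, which is the optimal lower bound. These reductions are much shorter than that of [1], but they start from reset Petri nets, and so leave the large numbers to Schnoebelen's hardness theorem for that model [9] (see also Urquhart [11]). The proof of that theorem weakly computes an Ackermannian budget, runs a modified counter machine on the budget, and weakly computes the inverse function. It then shows that a successful run loses nothing in any phase.

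### What is new

The contribution is the proof, not the bounds. It has two steps.

* Section 3 shows, with six rule schemes, that non-bisimilarity expresses acceptance for programs with **integer** registers, copy assignments and guards $r\neq0$. The resulting PDA is normed as it stands.
* Section 4 implements the missing guard $c=0$, for bounded $c$, by a three-line program.

The zero test is the main new idea. It cannot exist in a reset net, where anything possible with $c=0$ is also possible with $c=1$. This monotonicity is the reason for the budget in route 2. Our programs are not monotone, and each simulated zero test is exact. So the forward Ackermann computation, the budgeted machine and the no-loss argument all disappear. Only the inverse computation remains, and copy assignments reduce it to a single loop per level.

Several ingredients are borrowed. Recording counter operations and checking them on demand comes from [4]. Doing so on a stack that is popped at varying speeds comes from [12], and varying speeds already occur in [1]. Rule (5) below is Defender's forcing [6], in a symmetric form like the OR gadget of [2]. Weak computation of the inverse Ackermann function is used in [9]. Everything we need from these sources is proved below, and only textbook facts are assumed.

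## 2. Programs

A *program* has finitely many registers, which hold integers. One of them, $z$, is never assigned and always holds $0$. The program is a finite directed graph whose vertices are called *locations*. It has a start location $\mathit{in}$ and a final location $\mathit{fin}$. Each edge carries one instruction, which is either

* an *assignment* $r:=s+d$, where $r$ and $s$ are registers and $d\in\{-1,0,1\}$; or
* a *guard* $r\ne0$ or $r=0$, which changes nothing and can be executed only when it is true.

A *run* from given register values is a path from $\mathit{in}$ whose instructions can be executed in order. It is *complete* if it ends in $\mathit{fin}$. The program *accepts* if it has a complete run from the all-zero values. A *$\neq$-program* is a program with no guard of the form $r=0$.

We also write programs as regular expressions over instructions. Here $P;Q$ is concatenation and $P^m$ is $m$ copies of $P$. The expressions $P^*$ and $P^+$ repeat $P$ a nondeterministically chosen number of times, at least once for $P^+$. The usual translation into a graph has linear size, with $r:=r+0$ as an empty step. We write $r:=-1$ for $r:=z-1$, and put

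$$\mathsf{inc}\ r\;=\;(r:=r+1),\qquad \mathsf{dec}\ r\;=\;(r\neq0;\ r:=r-1).$$

## 3. From $\neq$-programs to bisimilarity

**Lemma 1.** *From a $\neq$-program $P$ one can compute, in polynomial time, a PDA and two normed configurations that are bisimilar if and only if $P$ does not accept.*

**Proof.** The stack symbols are the assignments of $P$. For a stack word $w$, let $w(r)$ be the value of register $r$ after executing $w$ from bottom to top, starting from the all-zero values.

For an assignment $\sigma$ and a register $r$, put $\sigma(r)=(s,d)$ if $\sigma$ is $r:=s+d$, and put $\sigma(r)=(r,0)$ if $\sigma$ assigns another register. In both cases, $\sigma(r)=(s,d)$ implies $(\sigma w)(r)=w(s)+d$.

The control states are $r_0,r_1,r_2$ for each register $r$, and $[p,i,t]$ for each location $p$, bit $i\in\{0,1\}$ and register $t$. The actions are the edges of $P$ and two further letters $a$ and $f$. The rules are all instances of the following schemes.

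$$
\begin{array}{lll}
(1)& r_0\,\sigma\xrightarrow{a}s_{1+d} & \text{if }\sigma(r)=(s,d);\\[2pt]
(2)& r_j\xrightarrow{a}r_{j-1} & \text{for }j=1,2;\\[2pt]
(3)& [p,i,t]\xrightarrow{a}t_0; &\\[2pt]
(4)& [p,i,t]\xrightarrow{e}[q,i,z]\,\sigma & \text{if }e\colon p\to q\text{ carries the assignment }\sigma;\\[2pt]
(5)& [p,i,t]\xrightarrow{e}[q,i,r]\ \text{ and }\ [p,i,t]\xrightarrow{e}[q,1-i,z] & \text{if }e\colon p\to q\text{ carries the guard }r\ne0;\\[2pt]
(6)& [\mathit{fin},0,t]\xrightarrow{f}z_0. &
\end{array}
$$

The two configurations are $[\mathit{in},0,z]$ and $[\mathit{in},1,z]$, both with empty stack.

*Reading a register.* The configuration $r_0w$ has a unique maximal path. It consists of exactly $2|w|+w(r)$ steps, all labelled $a$, and ends in a deadlock with empty stack. This follows by induction on $|w|$, because $r_0\sigma w$ reaches $s_0w$ in $2+d$ steps when $\sigma(r)=(s,d)$.

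By (2) and (3), it follows that every configuration is normed. It also follows that $r_0w\sim z_0w$ if and only if $w(r)=0$. The configurations $[q,i,r]w$ and $[q,i,z]w$ have the same outgoing transitions, except that their unique $a$-transitions lead to $r_0w$ and $z_0w$ respectively. Hence

$$[q,i,r]\,w\sim[q,i,z]\,w\quad\Longleftrightarrow\quad w(r)=0.\tag{$*$}$$

Call $(p,w)$ *reachable* if some run of $P$ from the all-zero values ends in $p$, and $w$ lists the assignments of that run with the latest on top.

*Suppose the two configurations are bisimilar.* We show by induction on the run that for each reachable $(p,w)$ there is a register $t$ with $[p,0,t]w\sim[p,1,t]w$. For the empty run this is the hypothesis. Now extend a run by an edge $e\colon p\to q$.

* If $e$ carries an assignment $\sigma$, the unique $e$-successors $[q,0,z]\sigma w$ and $[q,1,z]\sigma w$ must be bisimilar.
* If $e$ carries the guard $r\ne0$, then $w(r)\neq0$. The move from $[p,0,t]w$ to $[q,0,r]w$ must be matched by a move to $[q,1,r]w$ or to $[q,0,z]w$. The second is excluded by $(*)$, so $[q,0,r]w\sim[q,1,r]w$.

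But $[\mathit{fin},0,t]w\not\sim[\mathit{fin},1,t]w$, since only the first has an $f$-transition. So $P$ does not accept.

*Suppose $P$ does not accept.* Let $R$ consist of $\sim$ together with all pairs

$$\big([p,i,t]\,w,\ [p,1-i,t]\,w\big)\qquad\text{with }(p,w)\text{ reachable}.$$

This relation is symmetric and contains the initial pair. To see that it is a bisimulation, take a displayed pair and a move of its first member. Rule (6) does not apply, since $p\neq\mathit{fin}$.

* A move by (3) is matched by a move to the same configuration.
* A move by (4), or by (5) with $w(r)\ne0$, leads to some $[q,j,t']w'$ with $(q,w')$ reachable. It is matched by the move to $[q,1-j,t']w'$.
* A move by (5) with $w(r)=0$ leads to $[q,i,r]w$ or to $[q,1-i,z]w$. It is matched by the move to $[q,i,z]w$ or to $[q,1-i,r]w$ respectively. The results are bisimilar by $(*)$. ∎

## 4. A zero test by underflow

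The Ackermann–Péter functions on $\mathbb N$ are defined by

$$A_0(v)=v+1,\qquad A_{k+1}(v)=A_k^{\,v+1}(1),$$

where the exponent denotes iteration. By induction on $k$, each $A_k$ is strictly increasing and satisfies $A_k(v)>v$.

Using auxiliary registers $x,y_0,y_1,\dots$, all different from $c$, define the following $\neq$-programs:

$$
\begin{aligned}
D_0&\;=\;\mathsf{dec}\ x,\\
D_{k+1}&\;=\;y_k:=-1;\ \ (D_k;\ \mathsf{inc}\ y_k)^+;\ \ \mathsf{dec}\ x;\ \ x:=y_k,\\
Z_{k,m}(c)&\;=\;x:=c-1;\ \ D_k;\ \ (\mathsf{dec}\ x)^m.
\end{aligned}
$$

The programs $D_k$ and $Z_{k,m}(c)$ assign only $x,y_0,\dots,y_{k-1}$. The size of $Z_{k,m}(c)$ is linear in $k+m$.

**Lemma 2.**

* *(i) If a complete run of $D_k$ starts with $x=u\ge0$ and ends with $x=v$, then $v\ge0$ and $u\ge A_k(v)$.*
* *(ii) For every $v\geq 0$, from any register values with $x=A_k(v)$, some complete run of $D_k$ ends with $x=v$.*

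**Proof.** We use induction on $k$. Both claims are clear for $D_0$.

(i) The program $D_k$ does not change $y_k$. So a complete run of $D_{k+1}$ that ends with $x=v$ passes through the loop exactly $v+1$ times, and in particular $v\ge0$. Let $u_0=u$, and let $u_j$ be the value of $x$ after the $j$-th pass. By the induction hypothesis, all the $u_j$ are nonnegative and $u_j\ge A_k(u_{j+1})$. The $\mathsf{dec}\ x$ after the loop forces $u_{v+1}\ge1$. Hence $u\ge A_k^{v+1}(1)=A_{k+1}(v)$.

(ii) Starting from $x=A_{k+1}(v)$, the induction hypothesis lets us make $v+1$ passes with $u_j=A_k^{v+1-j}(1)$. Then $x=1$ and $y_k=v$, so the run can be completed and ends with $x=v$. ∎

**Lemma 3.** *From any register values with $0\le c\le A_k(m)$, the program $Z_{k,m}(c)$ has a complete run if and only if $c=0$.*

**Proof.** Suppose $c\geq1$. Then $D_k$ starts with $0\le x<A_k(m)$. By Lemma 2(i), it can only end with $0\le x<m$, and then $(\mathsf{dec}\ x)^m$ blocks.

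Suppose $c=0$, so that $D_k$ starts with $x=-1$. By Lemma 2(ii), the program $D_k;(\mathsf{dec}\ x)^m$ would have a complete run if it started with $x=A_k(m)$ instead. Execute the same sequence of instructions from $x=-1$.

The registers $y_j$ take the same values in both executions, since they are never assigned from $x$. All guards are $x\neq0$. Until the first instruction of the form $x:=y_j$, if there is one, the register $x$ never increases, so it stays negative and every guard holds. After that instruction the two executions coincide. Thus the sequence is also a complete run from $x=-1$. ∎

## 5. Proof of the theorem

Let $L$ be a language whose complement is decided by a deterministic one-tape Turing machine $T$. Suppose $T$ uses at most $S(n)$ cells, including the input cells, on inputs of length $n$. Let its tape alphabet be $\{0,\dots,b-1\}$, with blank $0$. Fix an input $I$ of length $n$.

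**From $T$ to a program.** We recall the textbook simulation by three counters [3, 7]. A program $M$ simulates the machine that writes $I$ on a blank tape and then runs $T$. It keeps the state and the scanned symbol in its location. Two registers hold the tape to the left and to the right of the head as base-$b$ numbers, with the least significant digit next to the head.

A head move pushes a digit onto one of these numbers and pops a digit from the other. With a scratch register $h$, which is $0$ between operations, we use

$$
\begin{aligned}
\mathsf{push}_j(c)&=(\mathsf{dec}\ c;(\mathsf{inc}\ h)^b)^*;\ c=0;\ (\mathsf{dec}\ h;\mathsf{inc}\ c)^*;\ h=0;\ (\mathsf{inc}\ c)^j,\\
\mathsf{pop}_j(c)&=(\mathsf{dec}\ c)^j;\ ((\mathsf{dec}\ c)^b;\mathsf{inc}\ h)^*;\ c=0;\ (\mathsf{dec}\ h;\mathsf{inc}\ c)^*;\ h=0.
\end{aligned}
$$

The first replaces $c$ by $bc+j$. The second can be completed exactly when $j$ is the last digit of $c$, and then replaces $c$ by $(c-j)/b$. To pop, $M$ branches over all digits $j$.

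The program $M$ has size $O(n)$ and accepts if and only if $I\notin L$. On every run from the all-zero values, complete or not, its registers stay in $[0,b^{S(n)}]$.

**From the program to a PDA.** Choose $k$ and $m$ with

$$b^{S(n)}\le A_k(m).\tag{$**$}$$

Replace each guard $c=0$ of $M$, for every register $c$, by a copy of $Z_{k,m}(c)$, where $x,y_0,\dots,y_{k-1}$ are new registers. This gives a $\neq$-program $P$.

The copies do not change the registers of $M$. By Lemma 3 and induction along runs, $M$ and $P$ reach the same locations of $M$ with the same values of the registers of $M$. So $P$ accepts if and only if $I\notin L$. Lemma 1 now gives two normed configurations that are bisimilar if and only if $I\in L$.

The whole construction takes time polynomial in $n+k+m$. It remains to choose $k$ and $m$.

**Part (a).** The definition gives $A_1(v)=v+2$, $A_2(v)=2v+3$ and $A_3(v)=2^{v+3}-3\ge2^v$. Writing $\exp_C$ for the $C$-fold iterate of $v\mapsto2^v$, we get

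$$A_4(v+C)=A_3^{\,C}(A_4(v))\ge\exp_C(v).$$

If $L$ is in $\ell$-EXPSPACE, we can choose $T$ and a constant $C$ with $b^{S(n)}\le\exp_C(n)$ for all $n$. Then $k=4$ and $m=n+C$ satisfy $(**)$, and the reduction runs in polynomial time.

If the bisimilarity problem were elementary, it would lie in $\ell$-EXPSPACE for some $\ell$. Since it is $(\ell+1)$-EXPSPACE-hard, this would contradict the space hierarchy theorem.

**Part (b).** The class ACKERMANN consists of the languages decidable in space $S(n)=A_{g(n)}(g(n))$ for some primitive recursive $g$; see [8] for this class and its robustness. Choose $C$ with $b^v\le\exp_C(v)$ for all $v$. By enlarging $g$, we may assume that $k:=g(n)$ is at least $C+5$.

For all $j$ and $v$ we have $A_{j+1}(v)=A_j(A_j^v(1))\ge A_j(v+1)$. Hence $b^v\le A_4(v+C)\le A_{k-1}(v)$, and so

$$b^{S(n)}\le A_{k-1}(A_k(k))=A_k(k+1).$$

Thus $(**)$ holds with $m=k+1$, and the reduction is primitive recursive. ∎
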